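# Jordanian deformation of the open gl(n) spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reflection equation for the generalized jordanian deformation of the Yang R-matrix of $gl(n)$ is solved for every $n$, with no assumption of regularity or invertibility. The solutions form four explicit families, together with a fifth which exists only for $n=4$. The corresponding open chains are constructed. For $n=2$ the complete spectrum is determined for arbitrary boundary parameters, and a Baxter equation is derived.

## 1 Introduction

In the quantum inverse scattering method an open spin chain is specified by an R-matrix and two solutions of the reflection equation [1, 2]. A Drinfeld twist [3] replaces the R-matrix by one which gives an equivalent representation of the braid group. This equivalence mixes the sites of the chain, so the twisted model can have boundary conditions which the original model lacks.

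The simplest example is the jordanian twist of the XXX chain [4]. Its general reflection matrix was found by Kulish, Manojlović and Nagy [5], and it differs from the XXX solution by a term quadratic in the spectral parameter. The open Hamiltonian was also constructed in [5], but the spectrum for general boundaries was left open.

The jordanian R-matrix has an analogue for every $gl(n)$. It was constructed by Endelman and Hodges [6] as a quantization of the generalized jordanian r-matrix of Gerstenhaber and Giaquinto [7]. Motegi [8] obtained particular reflection matrices for it by restricting the operators of Komori and Hikami [9]. Complete lists are known for the Yang R-matrix [10], for the trigonometric Cremmer–Gervais R-matrix with $n=3$ [11], and for the regular two-state R-matrices of difference form [12]. We know of no classification for the jordanian R-matrices with $n\ge3$.

Below we give this classification for all $n$. The invertible solutions for the Yang R-matrix have at most two eigenvalues [10], whereas the deformed ones can have $n$. Two of our families have predecessors. Family (A) is a rational counterpart of the Baxterization formula of [13, 14]. Family (C) consists of difference-reflection operators of the kind used in [8, 9, 15]. We then build the open chains and solve the spectral problem of [5], using the method of functional relations of [16, 17, 18].

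## 2 Solutions of the reflection equation

Let $V_r$ be the space of polynomials in $z$ of degree less than $r$, and let $V=V_n$, $n\ge2$. We identify $V\otimes V$ with polynomials in $z_1,z_2$. Let $P$ be the permutation, $\partial=(z_1-z_2)^{-1}(1-P)$, and $M^hf(z)=f(z+h)$. Up to conventions, the Baxterized R-matrix of [6] is $R=P\check R$ with
$$\check R(\lambda)=\eta+\lambda\,M_2^{h}(P-\kappa\partial)M_2^{-h},\qquad \eta\kappa\neq0. \tag{2.1}$$
For $n=2$, $\kappa=-2\theta$, $h=-\theta$ it is the R-matrix of [5]. The reflection equation reads
$$\check R(\lambda-\mu)K_1(\lambda)\check R(\lambda+\mu)K_1(\mu)=K_1(\mu)\check R(\lambda+\mu)K_1(\lambda)\check R(\lambda-\mu). \tag{2.2}$$
Since $M_2$ commutes with $K_1$, the solutions do not depend on $h$. Rescaling $z$ and $\lambda$, we set $h=0$ and $\eta=\kappa=1$. Then $\check R=1+\lambda s$ with $s=P-\partial$.

The operator $s$ is an involution and satisfies the braid relation. It commutes with $M\otimes M$ and with multiplication by symmetric polynomials, its fixed vectors are the symmetric polynomials, and
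$$sz_1s+s=z_2 . \tag{2.3}$$

From now on an operator without an index acts in the first factor. For functions of the spectral parameter we write $K=K(\lambda)$, $K'=K(\mu)$. The covectors $\varphi,\psi,\omega$ extract the coefficients of $z^{n-1},z^{n-2},z^{n-3}$, and $\mathrm{ev}_u$ is evaluation at $u$. We put $Lx=\varphi(x)z+\psi(x)$, and we denote the operator $x\mapsto\chi(x)y$ by $y\cdot\chi$.

The polynomial $\partial(x\otimes y)$ is symmetric and lies in $V_{n-1}\otimes V_{n-1}$. With $D_\chi(y)x=(\chi\otimes1)\partial(x\otimes y)$ we have
$$(\chi\otimes1)s(x\otimes y)=\chi(y)x-D_\chi(y)x,\qquad (1\otimes\chi)s(x\otimes y)=\chi(x)y-D_\chi(y)x, \tag{2.4}$$
$$D_\varphi=0,\qquad D_\psi(y)=y\cdot\varphi-\varphi(y),\qquad D_\omega(y)x=(Lx)y-(Ly)x. \tag{2.5}$$

**Theorem 1.** *A matrix $K(\lambda)$, meromorphic near $\lambda=0$, solves (2.2) if and only if it is a scalar function times one of the following matrices. All constants are arbitrary, and $w=z-c$.*

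(A) *For a polynomial $p$ of degree at most $n$,*
$$Kf(z)=\frac{(w+\lambda)\,p(c+\lambda)f(z)-2\lambda\,p(z)f(c+\lambda)}{w-\lambda}.$$

(B) *For $p\in V$ and $\ell=a\psi+b\varphi$,*
$$K=\xi+a\varphi(p)\lambda^2+\lambda\,\big(2\,p\cdot\ell-\ell(p)\big).$$

(C)
$$Kf(z)=(\xi+\varepsilon\lambda^2)f(z)+\frac{\lambda}{w}\Big[(\varepsilon w^2+\delta)f(z)+\big((-1)^n\varepsilon w^2+\beta w-\delta\big)f(2c-z)\Big].$$

(D) *For $n\ge3$ and $p\in V_{n-1}$,*
$$K=(\lambda+c)\psi(p)-\omega(p)-2\lambda\,p(z)\big(L+(\lambda-c)\varphi\big).$$

(E) *For $n=4$, with $Z$ the multiplication by $w$ modulo $w^4+e_2w^2+e_3w+e_4$,*
$$K=\lambda^3+2\lambda^2Z+\lambda(2Z^2+e_2)-e_3 .$$

The rest of this section is the proof. We simplify the equation, check the five families, and then show that there are no other solutions.

**Reduction of the equation.** For every $A\in\mathrm{End}\,V$,
$$\mathrm{tr}_2(M_2s)=1,\qquad \mathrm{tr}_2(M_2\,sAs)=\mathrm{tr}(MA). \tag{2.6}$$
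Indeed, $(\mathrm{tr}_2(M_2\partial)x)(z)$ is the trace of the map
$$y(t)\mapsto\frac{x(z)y(t+1)-y(z)x(t+1)}{z-t-1}.$$
In the coordinates $y(z),\dots,y(z+n-1)$ its only nonzero diagonal entries are $x(z+1)$ and $-x(z)$. So $\mathrm{tr}_2(M_2\partial)=M-1$, which is the first identity. The braid relation now gives $\mathrm{tr}_3(M_3s_{23}s_{12}s_{23})=1$, and this proves the second identity for $A=\mathrm{tr}_1(B_1s)=B-\mathrm{tr}_1(B_1\partial)$. The map $B\mapsto A$ is unipotent, so every $A$ arises.

Applying $\mathrm{tr}_2(M_2\,\cdot)$ to (2.2) gives $(n+2\lambda)[K,K']=0$. Hence the values of $K$ commute, and (2.2) becomes
$$(\lambda-\mu)[s,KK']+(\lambda+\mu)(KsK'-K'sK)+(\lambda^2-\mu^2)[sKs,K']=0. \tag{2.7}$$

Two special forms of this equation will be used. First let $K=A+k(\lambda)$, where $A$ is not scalar and $A^2$ is scalar. Then (2.7) reads
$$(\lambda^2-\mu^2)[sAs,A]=(2\lambda k-2\mu k')[A,s].$$
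Here $[A,s]\ne0$, because its $1\otimes\varphi$ component is $[A,y\cdot\varphi]$. So $K$ is a solution exactly when
$$2\lambda K=\xi+\varepsilon\lambda^2+2\lambda A,\qquad \Phi_\varepsilon(A):=[sAs,A]-\varepsilon[A,s]=[s,AsA+\varepsilon A]=0. \tag{2.8}$$
The expression $\Phi_\varepsilon(A)$ does not change when a scalar is added to $A$. By (2.3), every operator $A$ on $\mathbb C[z]$ satisfies
$$[sAs,z]=[A,s],\qquad \Phi_\varepsilon(\varepsilon z-A)=\Phi_\varepsilon(A). \tag{2.9}$$

Next let $K=1+2\lambda G$. The relation $(\lambda-\mu)(KK'-1)=(\lambda+\mu)(K-K')$ is equivalent to the resolvent identity
$$G-G'=(\lambda-\mu)GG'. \tag{2.10}$$
When it holds, (2.7) is equivalent to
$$(\lambda-\mu)[sGs,G']+GsG'-G'sG=0. \tag{2.11}$$
If $\Phi_1(Y)=0$, then $G=(Y-\lambda)^{-1}$ satisfies (2.11). Indeed $[sYs,G]=[G,s]$, so $[Y,sGs]=-[G,s]$ and $[sGs,G']=-G'[G,s]G'$. Now apply (2.10).

**The five families are solutions.** For (B) put $A=p\cdot\ell$, $\varepsilon=a\varphi(p)$ and $\tilde\ell=\ell+a\varphi$. By (2.4),
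$$(AsA+\varepsilon A)(x\otimes y)=\ell(x)\tilde\ell(y)\,p\otimes p,\qquad (\ell\otimes\tilde\ell)s=\ell\otimes\tilde\ell .$$
Hence $\Phi_\varepsilon(A)=0$. Since $(A-\ell(p)/2)^2$ is scalar, (2.8) applies.

For (C) let $g=\varepsilon w^2+g_1w+g_0$ and
$$d_cf=\frac{f(z)-f(2c-z)}{2w},\qquad A_g=g\,d_c-\frac{g_1}{2}.$$
Family (C) is (2.8) with $A=A_g$ for odd $n$, and with $A=\varepsilon w-A_g$ for even $n$. In both cases $A$ preserves $V$. It has scalar square, because
$$A_g^2=g_1^2/4,\qquad A_gw+wA_g=\varepsilon w^2+g_0 .$$
Put $\Phi=\Phi_\varepsilon(A_g)$. The first relation in (2.9) gives
$$\Phi w+w\Phi=[sA_gs,\,A_gw+wA_g-\varepsilon w^2]-[A_g^2,s]=0 .$$
Also $\Phi$ anticommutes with $s$, so by (2.3) it anticommutes with $z_2-c$. It kills the constant $1$, hence $\Phi=0$. The second relation in (2.9) covers even $n$.

For (A) and (E) we may assume, by continuity, that the defining polynomial has $n$ distinct roots $c+w_i$. We use the basis of evaluations at these roots, as in [19]. In this basis $K$ is diagonal, with entries
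$$k_i\propto\frac{w_i+\lambda}{w_i-\lambda}\quad\text{for (A)},\qquad k_i=\prod_{j\ne i}(\lambda+w_i+w_j)\quad\text{for (E)}.$$
The operator $s$ preserves the span of $\mathrm{ev}_u\otimes\mathrm{ev}_v$ and $\mathrm{ev}_v\otimes\mathrm{ev}_u$. On this span $z$ satisfies a quadratic equation, and $\Phi_1(z)=0$ by (2.3). By the computation leading to (2.8), it suffices that
$$k_i:k_j=\big(\lambda^2+\xi_{ij}+\lambda(w_i-w_j)\big):\big(\lambda^2+\xi_{ij}-\lambda(w_i-w_j)\big)$$
with constants $\xi_{ij}$. This holds for (A), and it holds for (E) because $\sum w_i=0$.

For (D) we may take $p$ monic of degree $n-2$. Let $\hat x\in V_2$ be the quotient of $x$ by $p$, and put $Jx=p\hat x$, $F=p\cdot\varphi$. Then $K\propto1+2\lambda G$ with
$$G=\frac{1-J}{x_0-\lambda}+F,\qquad x_0=c-\omega(p), \tag{2.12}$$
and (2.10) holds. We have $sFs(x\otimes y)=\varphi(y)s(p\otimes x)$. Treating $x\in V_{n-2}$ and $x\in pV_2$ separately shows that $sFs$ commutes with $J$ and $F$. So (2.11) reduces to $[s,JsJ+F]=JsF-FsJ$.

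By (2.4), the operators $JsJ+F$, $JsF$ and $FsJ$ send $x\otimes y$ to $p(z_1)p(z_2)$ times
$$M\hat y\otimes\hat x,\qquad \varphi(x)\,M\hat y\otimes1,\qquad \varphi(y)\,1\otimes\hat x,$$
respectively. These expressions depend only on $\hat x\otimes\hat y$, and the map $x\otimes y\mapsto\hat x\otimes\hat y$ commutes with $s$. It is therefore enough to take $n=2$, $p=1$. Then $J=1$ and the identity is trivial.

**Auxiliary statements.** The following lemmas hold for every $n$, so they apply also to restrictions to $V_r$. An operator is called triangular if it preserves every $V_r$. We write $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

**Lemma 1.** *A nonzero covector $\chi(\lambda)$ satisfying*
$$(\lambda-\mu)(\chi'\otimes\chi)\partial+\chi'\wedge\chi=0 \tag{2.13}$$
*is proportional to $\mathrm{ev}_{\lambda+c}$, to $\psi+(\lambda+c)\varphi$, or to $\varphi$.*

*Proof.* Let $\chi_j=\chi(z^j)$, and normalize the first nonzero component $\chi_a$ to $1$. We may assume $a<n-1$. On $z^{a+1}\otimes z^a$ the equation gives $\chi_{a+1}=\lambda+c$. If $0<a<n-2$, its value on $z^{a+2}\otimes z^{a-1}$ is $\lambda-\mu\ne0$, a contradiction. If $a=0$, we use induction on $j\ge2$. The vector $z^j\otimes1$ shows that $\chi_j-(\lambda+c)^j$ is constant, and $z^j\otimes z$ shows that this constant is zero. ∎

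**Lemma 2.** *Let $A$ be non-scalar and $\Phi_\varepsilon(A)=0$. Then $\varphi A=\varepsilon\psi+t\varphi$ for some $t$. If moreover $n\ge3$, $AV_{n-2}=0$ and $p=Az^{n-2}\neq0$, then $A=p\cdot(\psi+b\varphi)$.*

*Proof.* With $\chi=\varphi A$, the $1\otimes\varphi$ component of the equation is
$$[A,\,D_\chi(y)-\varepsilon\,y\cdot\varphi]=0 .$$
Take $y=z^a$ with $a\le n-3$, apply this operator to $z^{a+1}$, and apply $\varphi$. The result is $\chi(z^a)^2=0$. So $\chi=\varepsilon'\psi+t\varphi$, and $(\varepsilon'-\varepsilon)[A,y\cdot\varphi]=0$ for all $y$. Hence $\varepsilon'=\varepsilon$.

For the second claim let $\varphi(y)=1$ and $q=Ay$. The tensor
$$(AsA+\varepsilon A)(y\otimes y)=q\otimes q+p\otimes q+(\varepsilon q-\varphi(q)p)\otimes y$$
is fixed by $s$, hence symmetric. Since $\varphi(p)=\varepsilon$, neither $p\wedge q$ nor $\varepsilon q-\varphi(q)p$ changes when an element of $V_{n-1}$ is added to $y$. As $\dim V_{n-1}\ge2$, both vanish. ∎

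If $G$ satisfies (2.11) and $U$ is the common kernel of its values, then each value $B=G(\lambda)$ satisfies
$$BU=0,\qquad BsBs\,(U\otimes V)=0. \tag{2.14}$$
This applies in particular to a constant $B$ with $\Phi_0(B)=0$.

**Lemma 3.** *Let $B$ and $U$ satisfy (2.14).*

(i) *If $V_k\subset U$ and $2\le k\le n-3$, then $Bz^k=0$.*

(ii) *If $U\subset V_{n-1}$ and $B+q\cdot\varphi$ also satisfies (2.14), then $B\partial(q\otimes x)=0$ for all $x\in U$.*

(iii) *If $B$ is triangular, $1$ and $(z-c)^2$ lie in $U$, and $g=Bz\ne0$, then $B=g\,d_c$.*

*Proof.* Put $\Delta f=\partial(f\otimes1)$, so that $\partial(f\otimes y)=y(z_2)\Delta f-f(z_2)\Delta y$.

(i) Let $p=Bz^k$, $p_2=B(z^{k+2}+z^{k+1})$ and $x\in V_k$. Then $Bs(x\otimes z^{k+2})=p_2\otimes x+p\otimes zx$. Applying $Bs$ again gives
$$B(zx)\otimes p=x(z_2)\,(B\Delta p_2+z_2B\Delta p).$$
The choice $x=1$ shows that the bracket vanishes. Then $x=z^{k-1}$ gives $p\otimes p=0$.

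(ii) On $x\otimes z^{n-1}$ the two equations (2.14) differ by $Bs(q\otimes x)=-B\partial(q\otimes x)$.

(iii) The two operators agree on $V_3$, and $g\,d_c$ satisfies $\Phi_0=0$. Suppose that they agree on $V_j$, $j\ge3$, and differ by $q$ on $z^j$. Apply (ii) on $V_{j+1}$. For $x=1$ we get $B\Delta q=0$. If $\deg q\geq2$, one coefficient of $\Delta q$ with respect to $z_2$ has degree exactly one, and $B$ does not kill it. So $\deg q\le1$. Now $x=(z-c)^2$ gives $g\otimes q=0$. ∎

**Lemma 4.** *If $\Phi_0(A)=0$ and $A^2$ is scalar, then $\xi+2\lambda A$ belongs to (B) or (C), or is scalar.*

*Proof.* Lemma 2, applied to $V_n,V_{n-1},\dots$, shows that $A$ is triangular. Subtract a scalar so that $A1=0$. If $AV_{n-2}=0$, then $A$ is $q\cdot\varphi$ or, by Lemma 2, $p\cdot(\psi+b\varphi)$ with $\varphi(p)=0$. Otherwise $Az\ne0$ by Lemma 3(i). Then Lemma 2 on $V_3$ gives $A(z-c)^2=0$ for some $c$, and Lemma 3(iii) applies. ∎

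**Lemma 5.** *Let $G\neq0$ be a strictly triangular solution of (2.11) with $GG'=0$ on $V_{n-1}$. Then $G$ is a scalar function times $p\cdot\ell$, $\ d_c$, or $p\,(L+(\lambda-c)\varphi)$, where $p$ and $\ell=a\psi+b\varphi$ are constant.*

*Proof.* Equation (2.11) is invariant under multiplication of $G$ by a scalar function. If $G=q(\lambda)\cdot\varphi$, it reads $(z_1-z_2-\lambda+\mu)\,\partial(q\otimes q')=0$. So $q$ has a constant direction.

Suppose that $G$ kills $V_{n-2}$ but not $V_{n-1}$. By the previous step on $V_{n-1}$, we can make $p=Gz^{n-2}$ constant. Put $q=Gz^{n-1}$. For $f\in V_{n-1}$ we have $Gs(f\otimes z^{n-1})=(q+p)\otimes f$. Hence on $z^{n-2}\otimes z^{n-1}$ equation (2.11) reads
$$(\lambda-\mu)\,\partial(q\otimes p)=(q-q')\otimes p .$$
The left side is symmetric, so it is proportional to $p\otimes p$. It follows that $q=(a(z+\lambda)+b)\,p$ with constants $a,b$. On $z^{n-1}\otimes z^{n-1}$ the equation reads
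$$\check R(\lambda-\mu)\big((q+p)\otimes q'\big)=(1+\lambda-\mu)\,(q'+p)\otimes q,$$
and this reduces to $a(a-1)=0$. The two values of $a$ give the first and the third form.

In the remaining case $n\ge4$, and $Gz\ne0$ by Lemma 3(i). On $V_3$ the third form has $GG'\ne0$, so $G\propto d_c$ on $V_3$. Lemma 3(iii) finishes the proof. ∎

**Classification.** Let $K$ be a solution and put $\chi=\varphi K$. The $1\otimes\varphi$ component of (2.7) is
$$(\lambda-\mu)(y\cdot\varphi KK'-KK'y\cdot\varphi)+(\lambda+\mu)(Ky\cdot\chi'-K'y\cdot\chi)+(\lambda^2-\mu^2)[K',D_\chi(y)]=0. \tag{2.15}$$
Applying $\varphi$ once more gives
$$(\lambda-\mu)\,\varphi KK'\wedge\varphi+(\lambda+\mu)\,\chi'\wedge\chi+(\lambda^2-\mu^2)(\chi'\otimes\chi)\partial=0. \tag{2.16}$$
On $V_{n-1}$ this is (2.13). Put $u=\lambda+c$, $v=\mu+c$. After a rescaling of $K$, Lemma 1 leaves five cases, in which $m=m(\lambda)$ is an unknown function:

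1. $\chi=\mathrm{ev}_u+m\varphi$ and $n\ge3$;
2. $\chi=\omega+u\psi+m\varphi$ and $n\ge4$;
3. $\chi=\psi+m\varphi$;
4. $\chi=\varphi$;
5. $\chi=0$.

In **case 1**, equation (2.16) says that $(\lambda-\mu)\chi'K=(\lambda+\mu)(m'\mathrm{ev}_u-m\,\mathrm{ev}_v)$ on $V_{n-1}$. Therefore
$$(\lambda-\mu)(Kf)(v)=2\mu m'f(u)-(\lambda+\mu)mf(v),\qquad f\in V_{n-1}.$$
Taking $f=1$ shows that $2\mu m'=p(v)$ for a polynomial $p$, and $\chi(1)=1$ forces $p=-z^n+\dots$. Hence $K=K_0+q(\lambda)\cdot\varphi$, where $2\lambda K_0$ is given by (A). Moreover $\varphi K_0=\chi$, so $\varphi(q)=0$. The values of $K$ commute, and so do those of $K_0$. This gives
$$(K_0q'-K_0'q)\cdot\varphi+q\cdot\chi'-q'\cdot\chi=0 .$$
The covectors $\varphi,\chi,\chi'$ are independent, so $q=0$. Note that $K$ is a polynomial in the companion matrix of $p$, that is, in multiplication by $z$ modulo $p$.

In **case 2**, apply (2.15) with $y\in V_{n-1}$ to $z^{n-3}$. We find that on $V_{n-1}$ the operator $(K-K')/(\lambda-\mu)$ is multiplication by $z$ plus a scalar. So $K$ commutes with a companion matrix $Z$, the multiplication by $z$ modulo some $z^n+e_1z^{n-1}+\dots+e_n$. Hence $K$ is a polynomial in $Z$, and the form of $\chi$ shows that this polynomial is monic of degree two. After a translation of $z$ we have $K=Z^2+\lambda Z+k(\lambda)$.

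Now apply (2.15) with $y=1$ to $z^{n-1}$. Modulo constants,
$$KK'1\equiv\frac{\lambda+\mu}{\lambda-\mu}\,(m'K1-mK'1)+(\lambda+\mu)(K'-m')(z+u).$$
The right side has degree at most three. For $n\ge5$ the left side has degree four, so $n=4$. The coefficient of $z^3$ gives $e_1=0$, whence $u=\lambda$ and $m=k-e_2$. The coefficient of $z^2$ gives
$$2\lambda k-2\mu k'=(\lambda-\mu)(\lambda^2+\lambda\mu+\mu^2+e_2),$$
so $2\lambda k=\lambda^3+e_2\lambda+k_0$. The coefficient of $z$ gives $k_0=-e_3$. This is family (E).

In **case 3**, equation (2.15) applied to $z^{n-2}$ shows that $K-K'$ is scalar. Applied to $z^{n-1}$, it shows that $KK'$ is a linear combination of $1,K,K'$. Thus $K=A+k(\lambda)$ with $A^2$ scalar. By (2.8) and Lemma 2, $\Phi_1(A)=0$.

The operator $Y=z-A$ preserves $V_{n-1}$, and $\Phi_1(Y)=0$ there by (2.9). If $Y$ is not scalar, then $1+2\lambda(Y-\lambda)^{-1}$ is a reflection matrix on $V_{n-1}$. By Lemma 2 it falls under case 1, 2 or 3.

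In cases 1 and 2, $Y$ is a polynomial in a companion matrix, and Lemma 2 forces this polynomial to be monic of degree one. Then $A$ is scalar on $V_{n-2}$, and the second part of Lemma 2 gives family (B).

Otherwise $(Y-c)^2$ is scalar for some $c$. For $f\in V_{n-1}$ and $w=z-c$, we have $Awf=A^2f+A(Y-c)f$. Substituting $A=w-(Y-c)$ in the last term gives
$$Aw+wA=w^2+\delta\quad\text{on }V_{n-1}$$
for a constant $\delta$. This recursion determines $A$ from $A1$.

Repeated use of Lemma 2 and (2.9) shows that $A,Y,A,\dots$ preserve $V_n,V_{n-1},V_{n-2},\dots$ in turn, until one of them becomes scalar. Hence $A1$ or $Y1$ is a constant. Correspondingly, $A$ or $w-A$ has the same recursion and initial value as some $A_g$ with $g$ monic quadratic. Since $A$ preserves $V$, we get $A=A_g$ with $n$ odd, or $A=w-A_g$ with $n$ even. This is family (C).

In **case 4**, equation (2.15) says that $K=1+2\lambda G$, where $G$ satisfies (2.10) and $\varphi G=0$. So (2.11) holds, and $\ker G$ does not depend on $\lambda$. Put $\rho=\psi G-\varphi$. By (2.10),
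$$(\lambda-\mu)\rho G'=(\lambda-\mu)\rho'G=\rho-\rho' .$$
The $1\otimes\psi$ component of (2.11) is
$$(\lambda-\mu)[G',D_\rho(y)]+Gy\cdot\rho'-G'y\cdot\rho=0. \tag{2.17}$$
Applying $\psi$ shows that $\rho$ satisfies (2.13). By Lemma 1 there are four types, with $\gamma(\lambda)\ne0$.

(a) $\rho=\gamma\,\mathrm{ev}_u$. The identity for $\rho'G$ gives
$$Gf=\frac{f(z)-p(z)f(u)/p(u)}{z-u},\qquad p(u)=1/\gamma(\lambda). \tag{2.18}$$
Taking $f=1$ shows that $p$ is a polynomial. Its degree is $n-1$, because $\varphi G=0$ and $\rho\neq0$. This is family (A), and $\ker G=\mathbb Cp$.

(b) $\rho=\gamma(\psi+u\varphi)$. Applied to $z^{n-2}$, the identity for $\rho G'$ gives $\gamma=(x_0-\lambda)^{-1}$, and (2.17) gives $G=\gamma A$ with $A$ constant. Then $A^2=A$ and $\Phi_0(A)=0$, so Lemma 4 applies.

(c) $\rho=\gamma\varphi$. Then $\gamma$ is constant, and (2.17) shows that $G$ is constant. Whenever $G$ is constant we have $G^2=0$ and $\Phi_0(G)=0$, so Lemma 4 applies.

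(d) $\rho=0$, that is, $\psi G=\varphi$.

For type (d) we prove by induction on $n$ that $K$ is in the list, and that for non-constant $G$ the kernel either has dimension one or equals $V_{n-2}$. For $n=2$ the matrix $G$ is constant. For $n\ge3$ the restriction $G^\circ$ to $V_{n-1}$ again falls under case 4, and it has the same kernel as $G$.

Suppose first that $G^\circ$ is constant. It is then nilpotent, and it is triangular by Lemma 2. So Lemma 5 applies to $G$. The first two forms there have square zero, which makes $G$ constant. In the third form $\psi G=\varphi$ forces $G=p\,(L+(\lambda-c)\varphi)$ with $p$ monic of degree $n-3$. This is family (D), and $\ker G=V_{n-2}$.

If $G^\circ$ is not constant, we need one more component of (2.11). By (2.4) and (2.5),
$$(1\otimes\omega)sGs(x\otimes y)=(\omega G-\varphi)(y)\,x-D_{\omega G}(y)x+\varphi(y)Gx+(Lx-\varphi(x))\,Gy .$$
Put $W=(z-\lambda)G-1$ and $\sigma=\psi W=\omega G-\psi-\lambda\varphi$. Using (2.10), the $1\otimes\omega$ component of (2.11) becomes
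$$(\lambda-\mu)\big([G',D_\sigma(y)]-G'Wy\cdot\varphi\big)+Gy\cdot\sigma'-G'y\cdot\sigma+\varphi(y)(GW'-G'W)=0. \tag{2.19}$$

Let $G^\circ=A/(x_0-\lambda)$ be of type (b). Then $\sigma$ is $\omega/(x_0-\lambda)$ plus a combination of $\psi$ and $\varphi$. For $y\in V_{n-2}\cap\ker G$, equation (2.19) gives $A(zy)=(x_0-\mu)y$ for all $\mu$, so $y=0$. Hence $A$ is the projection onto $V_{n-2}$ along a polynomial $p$ of degree $n-2$, and $G$ agrees on $V_{n-1}$ with (2.12). If $G^\circ$ is of type (a), then $G$ agrees on $V_{n-1}$ with (2.18), again with $\deg p=n-2$.

In both situations $G$ differs from a known solution of type (d) by $q\cdot\varphi$, where $q\in V_{n-2}$. Lemma 3(ii) gives $G\partial(q\otimes p)=0$. But $\partial(q\otimes p)\in V_{n-2}\otimes V_{n-2}$, and $G$ is injective on $V_{n-2}$. So $q$ is proportional to $p$, and therefore $q=0$. We obtain (D) or (A), with a one-dimensional kernel.

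It remains to treat a non-constant $G^\circ$ of type (d). By induction its kernel has dimension one or equals $V_{n-3}$, and Lemma 3(i) excludes $V_{n-3}$ when $n-3\ge2$. So $\ker G=\mathbb Cp$. Here $\sigma=c\varphi$, and $c$ is constant because $\sigma-\sigma'=(\lambda-\mu)\sigma G'=0$. With $W_c=W-cG$, equation (2.19) reads
$$(\lambda-\mu)\,G'W_cy\cdot\varphi=\varphi(y)(GW_c'-G'W_c).$$
Thus $G'W_c=0$ on $V_{n-1}$. The vector $r(\lambda,\mu)=G'W_cz^{n-1}$ satisfies $(1+\lambda-\mu)\,r(\lambda,\mu)=r(\mu,\lambda)$, so it vanishes too. Hence $(z-u)Gf-f\in\mathbb Cp$ for all $f$. Setting $z=u$ fixes the coefficient of $p$ and gives (2.18). This is family (A), and the induction is complete.

In **case 5**, equation (2.15) gives $KK'=0$, so $K$ itself satisfies (2.11). All solutions in cases 1–4 are invertible; in case 4 this follows from $K(\lambda)K(-\lambda)=1$. Therefore the restriction of $K$ to $V_{n-1}$ is again in case 5, and by induction $K$ is strictly triangular. The three forms in Lemma 5 belong to (B), (C) and (D), in the last case with $\deg p\le n-4$. This completes the proof of Theorem 1. ∎

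For $n\ge4$ no family is redundant. Cases 1 and 2 contain only (A) and (E). In case 3, a matrix of family (B) is a scalar plus an operator of rank one, while one of family (C) is not. The values of a generic matrix (D) span with $1$ a three-dimensional space, unlike (B) and (C). They also have an eigenspace of dimension $n-2$, whereas the eigenspaces in (A) are lines.

For $n=2$, after restoring $\eta$ and $\kappa$, family (B) is $\xi+2\lambda A+(\kappa/\eta)A_{21}\lambda^2$ with an arbitrary traceless $A$. At $\kappa=-2\theta$ this is the solution of [5].

## 3 Construction of open spin chains

By (2.6), $\mathrm{tr}_2\big(M_2\check R(\lambda)A\check R(-\lambda-n)\big)=-\lambda(\lambda+n)\,\mathrm{tr}(MA)$ for all $A$. This is equivalent to the crossing relation
$$R_{12}^{t_1}(-\lambda-n)\,M_2\,R_{21}^{t_1}(\lambda)\,M_2^{-1}=-\lambda(\lambda+n).$$
The dual reflection equation of [2, 5] therefore takes the form
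$$R_{12}(\mu-\lambda)K_1^+(\lambda)M_2R_{21}(-\lambda-\mu-n)M_2^{-1}K_2^+(\mu)=K_2^+(\mu)M_1R_{12}(-\lambda-\mu-n)M_1^{-1}K_1^+(\lambda)R_{21}(\mu-\lambda).$$
Since $M\otimes M$ commutes with $R$, the substitution $K^+(\lambda)=\tilde K(-\lambda-n/2)M$ turns it into (2.2) for $\tilde K$. Theorem 1 thus classifies both boundaries.

For any two solutions, Sklyanin's transfer matrices
$$t(\lambda)=\mathrm{tr}_0\,K_0^+(\lambda)\,R_{0N}(\lambda)\cdots R_{01}(\lambda)\,K_0^-(\lambda)\,R_{10}(\lambda)\cdots R_{N0}(\lambda) \tag{3.1}$$
commute. If $K^-(0)=1$ and $\mathrm{tr}\,K^+(0)\ne0$, the derivative at $\lambda=0$ gives the Hamiltonian
$$H=\sum_{j=1}^{N-1}(P_{j,j+1}-\partial_{j,j+1})+\frac12\,\frac{dK_1^-}{d\lambda}(0)+\frac{\mathrm{tr}_0\,K_0^+(0)\,s_{N0}}{\mathrm{tr}\,K^+(0)} .$$
For family (A) the left boundary term is (2.18) at $u=c$. For generic $p$ it has $n$ distinct eigenvalues.

Conjugation by $1\otimes M^h\otimes M^{2h}\otimes\cdots$ restores the parameter $h$ and replaces $\tilde K$ by another solution. So for $n=2$ the matrices (3.1) are similar to those of [5], and we now find their spectrum.

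In the basis $1,z$ write $K^-=\xi+\varepsilon\lambda^2+2\lambda A$, where $\mathrm{tr}\,A=0$, $\varepsilon=A_{21}$ and $A^2=\beta^2$. The parameters of $\tilde K$ carry a tilde. Put
$$\zeta=\lambda(\lambda+1),\qquad \gamma=\mathrm{tr}\big(AM^{(N-1)/2}\tilde AM^{-(N-1)/2}\big),\qquad t_1=2(\varepsilon\tilde\xi+\tilde\varepsilon\xi)-(N-1)\varepsilon\tilde\varepsilon-4\gamma,$$
$$a(\lambda)=\frac{2(\lambda+1)^{2N+1}}{2\lambda+1}\,(\xi+2\beta\lambda+\varepsilon\lambda^2)(\tilde\xi+2\tilde\beta\lambda+\tilde\varepsilon\lambda^2).$$

**Theorem 2.** *For all boundary parameters, the eigenvalues of $t(\lambda)$ are exactly the polynomials in $\zeta$ of the form*
$$\Lambda=2\varepsilon\tilde\varepsilon\,\zeta^{N+2}+t_1\zeta^{N+1}+\Lambda_N\zeta^N+\dots+\Lambda_1\zeta+2\xi\tilde\xi \tag{3.2}$$
*which satisfy*
$$\Lambda(\lambda)\Lambda(-\lambda)=a(\lambda)a(-\lambda)+O(\lambda^{2N+2}). \tag{3.3}$$
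*The algebraic multiplicity of an eigenvalue equals its multiplicity as a solution of these $N$ quadratic equations.*

*Proof.* Introduce inhomogeneities by using $R_{0j}(\lambda-\nu_j)$ and $R_{j0}(\lambda+\nu_j)$ in (3.1). In $a(\lambda)$ replace $(\lambda+1)^{2N}$ by $\prod_j((\lambda+1)^2-\nu_j^2)$.

Write the double-row monodromy matrix as $\mathcal U=\tau/2+2\lambda\mathcal V$, with $\tau=\mathrm{tr}_0M_0\,\mathcal U$. For the empty chain $\tau=2(\xi+\varepsilon\zeta)$ and $\mathcal V=A-\varepsilon/2$. Adding a site replaces $\mathcal U$ by $\check R(\lambda-\nu)\,\mathcal U\,\check R(\lambda+\nu)$, and the old auxiliary space becomes the new site. Since $1-s$ has rank one, (2.6) gives $(1-s)\mathcal V(1-s)=0$. Therefore
$$\tau\mapsto(\zeta+1-\nu^2)\tau+4\zeta\mathcal V,\qquad \mathcal V\mapsto(\zeta-\nu^2)\,s\mathcal Vs+\nu[\mathcal V,s]+\tfrac14\tau(2s-1).$$
Hence $\tau=2\varepsilon\zeta^{N+1}+\tau_1\zeta^N+\dots$ and $\mathcal V=B\zeta^N+\dots$ are polynomials in $\zeta$. So is
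$$t=(\tilde\xi+\tilde\varepsilon\zeta)\,\tau-4\zeta\,\mathrm{tr}_0\big((\tilde A-\tilde\varepsilon/2)M\,\mathcal V\big),$$
and its constant term is $a(0)$.

The leading coefficient changes by $B\mapsto sBs+\varepsilon(s-\frac12)$. Multiplying out the $4\times4$ matrices shows that in the auxiliary space it keeps the form
$$B=\begin{pmatrix}b&C\\ \varepsilon&-b-\varepsilon\end{pmatrix}$$
with a number $b$, and that
$$b\mapsto b-\varepsilon/2,\qquad C\mapsto C+B+b+\varepsilon,\qquad \tau_1\mapsto\tau_1+4B+2\varepsilon(1-\nu^2).$$
So $\tau_1-4C$ remains a number. The coefficient of $\zeta^{N+1}$ in $t$ contains $\tau_1$ and $C$ only through this combination. Summing the recursion gives the value $t_1-2\varepsilon\tilde\varepsilon\sum_j\nu_j^2$ for this coefficient.

Next, multiplication of the matrices gives $\mathrm{tr}_0K_0^+(\lambda)\check R_{N0}(2\lambda)=2(1+\lambda)\tilde K_N(-\lambda)$. With $\mathcal U$ the monodromy of the first $N-1$ sites, it follows that
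$$t(\nu_N)=2(1+\nu_N)\,\mathcal U(\nu_N)\tilde K_N(-\nu_N),\qquad t(-\nu_N)=2(1-\nu_N)\,\tilde K_N(\nu_N)\,\mathcal U(-\nu_N).$$
Unitarity of $\check R$, $K^-$ and $\tilde K$ then gives $t(\nu_N)t(-\nu_N)=a(\nu_N)a(-\nu_N)$. By the Yang–Baxter equation, a permutation of generic inhomogeneities conjugates $t$, so the same relation holds at every $\nu_j$. Thus each eigenvalue satisfies
$$(1-4\lambda^2)\big(\Lambda(\lambda)\Lambda(-\lambda)-a(\lambda)a(-\lambda)\big)\equiv0\quad \text{modulo}\quad \lambda^2\prod_j(\lambda^2-\nu_j^2). \tag{3.4}$$

These are $N$ quadratic equations for the coefficients of $l(\zeta)=\sum_j\Lambda_j\zeta^{j-1}$. Assume that $\nu_j\ne\pm1$ and $\nu_i\pm\nu_j\ne\pm1$ for all $i,j$; this allows $\nu=0$. The quadratic parts of the equations vanish only if $\prod_j(\lambda^2-\nu_j^2)$ divides $l(\lambda^2+\lambda)\,l(\lambda^2-\lambda)$. Then $l$ has at least $N$ zeros, so $l=0$. Hence (3.4) has no solutions at infinity. By Bézout's theorem it has $2^N$ solutions, counted with multiplicity, and they depend continuously on the parameters.

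The spectrum is generically simple. To see this, take $\tilde K=1$, a nonzero diagonal $A$, $\xi=r\xi_0$ and $\nu_j=rb_j$ with generic $b_j$, and let $r\to\infty$. Then $r^{-2N}t(\nu_j)$ tends to a nonzero multiple of $\xi_0+2b_jA_j$, plus an operator which lowers the total degree. These limits have $2^N$ distinct joint eigenvalues.

For generic parameters the eigenvalues therefore exhaust the solutions of (3.4). By continuity the two sets coincide, with multiplicities, at $\nu=0$ and for all boundary parameters. ∎

Theorem 2 leads to a Baxter equation when $\xi\tilde\xi\ne0$. Put $g=1+\Lambda/a$. By (3.3), $\Lambda/a=g(\lambda)/g(-\lambda)+O(\lambda^{2N+2})$. Choose a nonzero $Q=\sum_{j=0}^Nq_j\zeta^j$ such that $gQ$ has no terms $\lambda,\lambda^3,\dots,\lambda^{2N-1}$. This is possible because there are $N$ linear conditions on $N+1$ unknowns.

Since $Q(\lambda-1)=Q(-\lambda)$, the expression $\Lambda Q-a(\lambda)Q(\lambda-1)-a(-\lambda-1)Q(\lambda+1)$ is a polynomial in $\zeta$ divisible by $\zeta^{2N+1}$. Its expansion at infinity gives
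$$\Lambda(\lambda)Q(\lambda)=a(\lambda)Q(\lambda-1)+a(-\lambda-1)Q(\lambda+1)+f\,q_N\,\zeta^{2N+1}, \tag{3.5}$$
$$f=-4\gamma-8\beta\tilde\beta+4(N+1)(\beta\tilde\varepsilon+\tilde\beta\varepsilon)-(N+1)^2\varepsilon\tilde\varepsilon .$$
Conversely, (3.5) with $q_0\ne0$ implies (3.3), so every such $\Lambda$ of the form (3.2) is an eigenvalue. The Bethe equations say that the right side of (3.5) is divisible by $Q$.

For $\varepsilon=\tilde\varepsilon=0$ the boundary factors in $a(\lambda)$ are linear, as in the XXX chain [16, 17]. This agrees with the remarks on restricted boundaries in [5]. In general these factors are quadratic, so the deformation changes the Bethe equations.

## 4 Conclusion

All solutions of the reflection equation and of its dual have been found for the generalized jordanian R-matrix of $gl(n)$. They form the families (A)–(D), with the additional family (E) for $n=4$, and any two of them define an integrable open chain. For $n=2$ the spectrum is given, with multiplicities and for all boundary parameters, by (3.2) and (3.3). The spectrum for $n\ge3$ is not determined here. Neither are the reflection matrices for the extended jordanian twists of [20], which lead to different R-matrices.
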